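\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\fra{{\mathfrak a}}
\newcommand\frc{{\mathfrak c}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frn{{\mathfrak n}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\Rm{\operatorname{Rm}}
\newcommand\scal{\operatorname{scal}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\vol{\operatorname{vol}}

\begin{document}
\title[Laplacian flow on unimodular Lie groups]{Laplacian flow of closed $\mathrm{G}_2$-structures\\ on unimodular Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
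We prove that the Laplacian flow of every invariant closed $G_2$-structure on a homogeneous space of a unimodular Lie group exists for all positive times. On a unimodular Lie group the curvature decays like $O(1/t)$, with exactly one exceptional Lie algebra, on which every solution converges modulo automorphisms to an extremally Ricci pinched structure. On a simply connected nilpotent Lie group every solution converges, up to diffeomorphisms, to the flat structure. We also complete the classifications of the nilpotent Lie algebras having a closed $G_2$-structure which induces a nilsoliton, or which is a semi-algebraic Laplacian soliton.
\end{abstract}

\section{Introduction}

A $G_2$-structure on a $7$-manifold is given by a $3$-form $\varphi$ which, in a suitable coframe at each point, is equal to
\begin{equation}\label{model}
\phi=e^{167}+e^{257}+e^{347}+e^{124}-e^{135}+e^{236}+e^{456}.
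\end{equation}
Such a coframe is called \emph{adapted}. It is orthonormal for the metric $g_\varphi$ defined by $6g_\varphi(X,Y)\vol=\iota_X\varphi\wedge\iota_Y\varphi\wedge\varphi$. The structure is \emph{closed} if $d\varphi=0$. Bryant \cite{Br} proposed to deform closed $G_2$ forms by the \emph{Laplacian flow}
\begin{equation}\label{flow}
\frac{d}{dt}\varphi(t)=\Delta_{\varphi(t)}\varphi(t),\qquad d\varphi(t)=0.
\end{equation}

Fern\'andez, Fino and Manero \cite{FFM} found closed $G_2$ forms inducing nilsolitons on four nilpotent Lie groups. They proved that the flow of each of these four forms exists for all $t\geq0$, and that its metrics converge to a flat metric up to diffeomorphisms. Lauret later obtained long time existence for all left invariant closed $G_2$ forms on almost abelian Lie groups \cite[Corollary 5.19]{L2}. Further immortal solutions come from expanding and steady solitons \cite{L2,L3,N,FR3} and from extremally Ricci pinched (ERP) structures \cite{FR2}. On the other hand, some left invariant solutions on non-unimodular solvable Lie groups become singular in finite time \cite{L3}. To our knowledge, long time existence for arbitrary invariant initial data was open even on nilpotent Lie groups.

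In this paper we describe the long time behavior for all unimodular Lie groups and all invariant initial data. Let $\frg_J=\fra\ltimes\R^4$, where $\fra$ is the algebra of traceless diagonal $4\times4$ real matrices. Lauret \cite{L3} found an ERP structure on $\frg_J$. Our main result, contained in Theorems \ref{immortal}, \ref{decay} and \ref{exception}, is the following.

\medskip
\noindent\emph{Let $G$ be a connected unimodular Lie group of dimension $7$, with Lie algebra $\frg$. The Laplacian flow of any left invariant closed $G_2$ form on $G$ exists for all $t\geq0$. Moreover:}
\begin{itemize}
\item[(i)] \emph{If $\frg\not\cong\frg_J$, then $|\Rm(t)|\leq C/t$, where $C$ depends only on $\frg$. If in addition $G$ is simply connected and completely solvable (for example nilpotent), the solution converges smoothly on compact sets, up to diffeomorphisms, to the flat structure on $\R^7$.}
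\item[(ii)] \emph{If $\frg\cong\frg_J$, the solution converges, up to automorphisms, to an ERP structure. In particular its curvature does not tend to zero.}
\end{itemize}
\medskip

Long time existence holds more generally on homogeneous spaces $G/K$ with $G$ unimodular and $K$ compact. It comes from a monotonicity formula for the scalar curvature, which is the homogeneous counterpart of Bryant's formula for the second derivative of the total volume \cite[Section 6]{Br}. The decay in (i) requires a strict improvement of Bryant's inequality $\scal^2\leq3|\Ric|^2$, and this is proved in Section \ref{sec:pinching}. For solvable algebras we test the Ricci operator against a filtration, an idea related to the estimates of Lauret and Will \cite{LWi}. The passage from scalar to full curvature is modelled on the work of B\"ohm, Lafuente and Simon on the Ricci flow \cite{BLS}.

Before that, in Section \ref{sec:solitons}, we answer two questions on the twelve nilpotent Lie algebras $\frn_1,\dots,\frn_{12}$ which have closed $G_2$ forms \cite{CF}. The classification in \cite{FFM} of those with a closed $G_2$ form inducing a nilsoliton left $\frn_{10}$ undecided \cite[Remark 3.5]{FFM}. Theorem \ref{nilsoliton} shows that $\frn_{10}$ has no such form. Nicolini \cite{N} found Laplacian solitons on $\frn_1,\dots,\frn_7$, and the other cases are listed as open in \cite{L4}. Theorem \ref{lapsoliton} shows that semi-algebraic Laplacian solitons exist on all the twelve algebras except $\frn_9$ and $\frn_{10}$.

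\section{Preliminaries on closed $G_2$-structures}

We recall some facts from \cite[Sections 2 and 4]{Br}. Let $\varphi$ be a closed $G_2$ form and $\psi=*\varphi$. Every $\beta$ in the $14$-dimensional component $\Lambda^2_{14}$ of the $2$-forms satisfies $\beta\wedge\varphi=-*\beta$. The torsion form $\tau=d^*\varphi$ lies in $\Lambda^2_{14}$, and
\begin{equation}\label{torsion}
d\psi=\tau\wedge\varphi,\qquad \Delta\varphi=d\tau=\tfrac17|\tau|^2\varphi+\chi,\qquad \scal=-\tfrac12|\tau|^2,
\end{equation}
with $\chi\in\Lambda^3_{27}$. The form $\sigma=*(\tau\wedge\tau)$ satisfies $|\sigma|^2=|\tau|^4$ and $\sigma=-\frac17|\tau|^2\varphi+\sigma_0$, with $\sigma_0\in\Lambda^3_{27}$. Bryant's formula for the Ricci tensor gives, for its traceless part,
\begin{equation}\label{ric0}
|\Ric^0|^2=\tfrac12\,|\chi-\tfrac12\sigma_0|^2 .
\end{equation}
We say that $\varphi$ is \emph{ERP} if $\tau\neq0$ and $d\tau=\frac16(|\tau|^2\varphi+\sigma)$.

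By a \emph{unimodular homogeneous space} we mean a $7$-manifold $G/K$, where $G$ is a connected unimodular Lie group and $K$ is compact. On such a space \emph{every invariant $6$-form is closed}. Indeed, the flow of an invariant vector field is induced by right translations of $G$, and so it preserves the invariant measure. The next lemma is therefore a pointwise form of integral identities on compact manifolds \cite[Corollary 3]{Br}; see also \cite[Section 3]{K}.

\begin{lemma}\label{bryant}
An invariant closed $G_2$ form on a unimodular homogeneous space satisfies
$$
2|\Ric|^2=|d\tau|^2=\tfrac16|\tau|^4+\big|d\tau-\tfrac16(|\tau|^2\varphi+\sigma)\big|^2 .
$$
Hence $\scal^2\leq3|\Ric|^2$. When $\tau\neq0$, equality holds if and only if $\varphi$ is ERP.
\end{lemma}
\begin{proof}
From $d(\tau^3)=0$ we get $\langle d\tau,\sigma\rangle=0$, that is, $\langle\chi,\sigma_0\rangle=\frac17|\tau|^4$. Since $|\sigma_0|^2=\frac67|\tau|^4$, formula \eqref{ric0} gives $|\Ric^0|^2=\frac12|\chi|^2+\frac1{28}|\tau|^4$. Adding $\frac17\scal^2=\frac1{28}|\tau|^4$ we obtain the first equality. The second follows from $\big||\tau|^2\varphi+\sigma\big|^2=6|\tau|^4$ and $\langle d\tau,|\tau|^2\varphi+\sigma\rangle=|\tau|^4$.
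\end{proof}

We identify left invariant tensors on a Lie group with tensors on its Lie algebra $\frg$. If $\frg$ is unimodular, with Killing form $B$, and $\{e_i\}$ is an orthonormal basis, then \cite[7.38]{Be}
\begin{equation}\label{ricci}
\Ric(X,X)=-\tfrac12\sum_i|[X,e_i]|^2+\tfrac14\sum_{i,j}\langle[e_i,e_j],X\rangle^2-\tfrac12B(X,X).
\end{equation}
Denoting the bracket by $\mu$ and putting $|\mu|^2=\sum_{i,j}|[e_i,e_j]|^2$, we get
\begin{equation}\label{scal}
|\tau|^2=-2\scal=\tfrac12|\mu|^2+\tr_gB .
\end{equation}
We will use the following two classification results.

\begin{theorem}[{\cite[Theorem 6.7]{FR2}, \cite[Proposition 3.1]{LN}}]\label{erp}
A unimodular Lie algebra with an ERP form is isomorphic to $\frg_J$. The ERP form on $\frg_J$ is unique up to automorphisms and multiplication by nonzero constants.
\end{theorem}

\begin{theorem}[{\cite[Main Theorem]{FR1}}]\label{nonsolvable}
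A non-solvable unimodular Lie algebra with a closed $G_2$ form is of one of the following types:
\begin{itemize}
\item[(a)] $\mathfrak{sl}(2,\R)\oplus(\R\ltimes_A\R^3)$, where $A$ is traceless and has a nonzero real eigenvalue;
\item[(b)] $(\mathfrak{sl}(2,\R)\oplus\R)\ltimes(\R^2\oplus\R)$, where $\mathfrak{sl}(2,\R)$ acts on $\R^2$ in the standard way and $\R$ acts by $\operatorname{diag}(1,1,-2)$.
\end{itemize}
\end{theorem}

\section{Solitons determined by closed $G_2$ forms}\label{sec:solitons}

By \cite{CF}, exactly twelve nilpotent Lie algebras have closed $G_2$ forms. We number them as in \cite[Theorem 3.1]{FFM}. The $5$-step ones are $\frn_8$ and $\frn_9$, and the $4$-step ones are $\frn_{10}$ and $\frn_{11}$. Listing $(de^1,\dots,de^7)$, we have
\begin{align*}
\frn_9&=(0,0,e^{12},e^{13},e^{23},e^{15}+e^{24},e^{16}+e^{34}+e^{25}),\\
\frn_{10}&=(0,0,e^{12},0,e^{13}+e^{24},e^{14},e^{46}+e^{34}+e^{15}+e^{23}).
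\end{align*}
These two algebras are graded by giving $e_i$ and $e^i$ the weight $w_i$, where
$$
w=(1,2,3,4,5,6,7)\ \text{ for }\frn_9,\qquad w=(1,2,3,2,4,3,5)\ \text{ for }\frn_{10}.
$$
The differential preserves the weight of forms. We write $V_j$ for the space of vectors of weight $j$, and $F_j=\bigoplus_{k\geq j}V_k$. Let $D_0$ be the derivation $\operatorname{diag}(w_i)$. The lower central series of a Lie algebra $\frn$ is denoted by $\frn=\frn^1\supset\frn^2\supset\cdots$.

\begin{lemma}\label{derivations}
Every derivation of $\frn_9$ or $\frn_{10}$ is either nilpotent or conjugate, by an automorphism, to a nonzero multiple of $D_0$.
\end{lemma}
\begin{proof}
The ideals $F_j$ are characteristic. For $\frn_9$, the ideals $F_3,F_4,F_6,F_7$ belong to the lower central series, $F_2$ is the centralizer of $F_6$, and $F_5=[F_2,F_2]$. For $\frn_{10}$, the ideals $F_3,F_4,F_5$ belong to the lower central series and $F_2$ is the centralizer of $F_4$. So a derivation is a sum $D=\sum_{j\geq0}N_j$, where $N_j$ is a derivation raising the weight by $j$.

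We claim that $N_0=sD_0$, where $N_0e_1=se_1$. Since $V_1\oplus V_2$ generates the algebra, it suffices to show that $N_0=2s$ on $V_2$. For $\frn_9$, let $N_0e_2=ue_2$. The relation $[e_3,e_4]=[e_2,e_5]$ gives $3s+2u=s+3u$, so $u=2s$. For $\frn_{10}$ and $U=xe_2+ye_4\in V_2$ we have
$$
[U,[e_1,U]]=(x^2-xy+y^2)e_7,\qquad [e_1,[e_1,U]]=xe_5 .
$$
Thus $N_0|_{V_2}$ is conformal for a definite quadratic form and preserves a line, so it is a scalar $u$. From $[e_2,e_4]=-[e_1,[e_1,e_2]]$ we get $2u=2s+u$, which proves the claim.

If $s=0$, then $D$ is nilpotent. If $s\neq0$, conjugation by $\exp(N_j/sj)$ removes the lowest nonzero term $N_j$ with $j\geq1$. After finitely many steps we reach $sD_0$.
\end{proof}

An inner product on a nilpotent Lie algebra is a \emph{nilsoliton} if $\Ric=cI+D$ for some $c\in\R$ and some derivation $D$.

\begin{theorem}\label{nilsoliton}
No closed $G_2$ form on $\frn_{10}$ induces a nilsoliton. Consequently, the nonabelian nilpotent Lie algebras with a closed $G_2$ form inducing a nilsoliton are exactly $\frn_2,\frn_4,\frn_6$ and $\frn_{12}$.
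\end{theorem}
\begin{proof}
Suppose that $\varphi$ is such a form on $\frn_{10}$. The derivation $D$ is symmetric, and it is nonzero because a nonabelian nilpotent Lie algebra has no Einstein inner product \cite{M}. By Lemma \ref{derivations}, after applying an automorphism we may assume that the spaces $V_j$ are mutually orthogonal.

Let $Z\in V_5$ be a unit vector and let $z$ be its metric dual, which is a multiple of $e^7$. Then $\varphi=\omega\wedge z+\rho$, where $\omega=\iota_Z\varphi$ and $\rho$ are forms in $e^1,\dots,e^6$ defining an $SU(3)$-structure on $Z^\perp$. Since $Z$ is central, $d\omega=0$ and $d\rho=-\omega\wedge dz$.

The $2$-forms in $e^1,\dots,e^6$ of weight at least $6$ are spanned by $e^{25}$, $e^{45}$, $e^{36}$, $e^{35}$ and $e^{56}$. Their differentials
$$
e^{123},\quad -e^{134},\quad e^{126}+e^{134},\quad e^{125}+e^{234},\quad e^{136}+e^{246}-e^{145}
$$
are linearly independent. Hence $\omega(V_i,V_j)=0$ for $i+j\geq6$. The orthogonal complex structure $J$ associated with $\omega$ therefore satisfies $JV_4=V_1$ and $JV_3\subset V_1\oplus V_2$, so that $JV_3=V_2$. We can then choose an orthonormal coframe $x,a_1,a_2,b_1,b_2,y$ of $Z^\perp$, of weights $1,2,2,3,3,4$, such that
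$$
\omega=x\wedge y+a_1\wedge b_1+a_2\wedge b_2,\qquad
\rho=\operatorname{Re}\big(e^{i\theta}(x+iy)\wedge(a_1+ib_1)\wedge(a_2+ib_2)\big)
$$
for some $\theta$. The components of $\rho$ of weights $8$ and $10$ are
$$
-\sin\theta\; y\wedge a_1\wedge a_2\qquad\text{and}\qquad\sin\theta\; y\wedge b_1\wedge b_2 .
$$
As $\omega\wedge dz$ has weight $10$, the first of them is closed. But $y\wedge a_1\wedge a_2$ is a nonzero multiple of $e^{245}$, and $de^{245}\neq0$. So $\sin\theta=0$, and then $\omega\wedge dz=0$. In dimension $6$ the product with a symplectic form is injective on $2$-forms, so $dz=0$, a contradiction.

The other algebras are treated in \cite[Section 3]{FFM}; see in particular Proposition 3.4 and Theorem 3.6 there.
\end{proof}

For a derivation $D$, let $L_D$ be the derivation of the exterior algebra given on $1$-forms by $L_D\xi=\xi\circ D$. As in \cite{L2,N}, a closed $G_2$ form is a \emph{semi-algebraic Laplacian soliton} if
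\begin{equation}\label{soliton}
\Delta\varphi=\lambda\varphi-L_D\varphi
\end{equation}
for some $\lambda\in\R$ and some derivation $D$.

\begin{theorem}\label{lapsoliton}
The Lie algebra $\frn_i$ has a semi-algebraic Laplacian soliton if and only if $i\neq9,10$.
\end{theorem}
\begin{proof}
Suppose that \eqref{soliton} holds on $\frn_9$ or on $\frn_{10}$, and let $Z=e_7$. For a closed $3$-form $\gamma$ put $\Theta(\gamma)=\iota_Z\gamma\wedge\iota_Z\gamma\wedge\gamma$. Since $Z$ is central, $\iota_Z$ anticommutes with $d$. Since exact $7$-forms vanish, $\Theta(\gamma)$ depends only on the cohomology class of $\gamma$. We have $\Theta(\varphi)\neq0$, so $[\varphi]\neq0$. By \eqref{soliton}, $L_D[\varphi]=\lambda[\varphi]$.

If $D$ were nilpotent, we would have $\lambda=0$ and
$$
|\tau|^2=\langle\Delta\varphi,\varphi\rangle=7\lambda-3\tr D=0,
$$
contrary to \eqref{scal}. By Lemma \ref{derivations} we may thus assume that $D$ is a nonzero multiple of $D_0$. Then $\varphi=\gamma+d\alpha$, where $\gamma$ is closed and homogeneous, say of weight $k$. As $\Theta(\gamma)\neq0$, we have $3k-2w_7=\tr D_0$. So $k=14$ for $\frn_9$ and $k=10$ for $\frn_{10}$.

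On $\frn_9$ this gives $\gamma=c_1e^{167}+c_2e^{257}+c_3e^{347}+c_4e^{356}$. The coefficients of $e^{1247}$ and $e^{1346}$ in $d\gamma$ are $c_3-c_1$ and $c_3+c_1$. Hence $\iota_Z\gamma=c_2e^{25}$ and $\Theta(\gamma)=0$, a contradiction.

On $\frn_{10}$ put $X=e_1$ and $Y=e_5$. Since $[Y,\frn_{10}]\subset\R Z$, we have $d\beta(Y,Z,\cdot)=0$ for every $2$-form $\beta$. Therefore $\varphi(Y,Z,\cdot)=\gamma(Y,Z,\cdot)=c\,e^1$, and $c\neq0$ because $\varphi$ is a $G_2$ form. The $G_2$ forms $\varphi_u=\exp(-u\ad X)^*\varphi$ satisfy $\partial_u\varphi_u=d\iota_X\varphi_u$. So $\varphi_u=\gamma+d\alpha_u$, where
$$
\alpha_u=\alpha+\int_0^u\iota_X\varphi_v\,dv,\qquad \alpha_u(Y,Z)=\alpha(Y,Z)+cu .
$$
Choose $u$ such that $\alpha_u(Y,Z)=0$. The vector $Y$ is central in $F_2$, and $[F_2,F_2]\subset\langle Y,Z\rangle$. Hence $\iota_Yd\alpha_u$ vanishes on $F_2$. On this hyperplane $\iota_Y\varphi_u$ is then equal to $\iota_Y\gamma$, which by its weight restricts to a multiple of $e^{36}$. This is impossible, since $\iota_Y\varphi_u$ has rank $6$ and so has rank at least $4$ on every hyperplane.

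We now turn to existence. The cases $i\leq7$ are in \cite[Theorem 1.1]{N}. In the other cases we take $\varphi=\phi$ as in \eqref{model}, and we compute $\tau$ from $\langle\tau,\beta\rangle=\langle\phi,d\beta\rangle$. We describe $D$ by the list $(L_De^1,\dots,L_De^7)$; it is a derivation exactly when $L_D$ commutes with $d$. The assertions about the following structure equations are checked by direct substitution.

First let $de^1=de^2=0$ and
\begin{gather*}
de^3=3\sqrt2\,e^{12},\qquad de^4=2\sqrt2\,e^{13},\qquad de^5=\sqrt2\,e^{12}+4e^{23},\\
de^6=-e^{13}+3e^{15}+3\sqrt2\,e^{24},\\
de^7=3e^{13}+e^{15}+\sqrt2\,e^{24}+4e^{26}-2\sqrt2\,e^{35}.
\end{gather*}
Then $d^2=0$, $d\phi=0$ and
\begin{align*}
\tau&=3\sqrt2\,(e^{34}-e^{16}-e^{17}-e^{45})+3(e^{37}-e^{36}+e^{56}+e^{57}),\\
\tfrac16d\tau&=8e^{124}-6e^{135}+4e^{236}+\sqrt2\,(e^{126}+e^{234})\\
&\qquad+2\sqrt2\,(e^{127}-e^{245})+2(e^{237}+e^{256}).
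\end{align*}
Thus $\frac16d\tau=15\phi-L_D\phi$ for the derivation
$$
\big(e^1,\ 2e^2,\ 3e^3+\sqrt2e^1,\ 4e^4,\ 5e^5-2e^3+2\sqrt2e^1,\ 6e^6-\sqrt2e^4,\ 8e^7-2e^6-2\sqrt2e^4\big).
$$
This algebra is $5$-step nilpotent. It is not $\frn_9$ by the first part of the proof, so it is $\frn_8$.

Next, for $b\in\R$, let $de^1=de^2=de^3=0$, $de^4=2e^{12}$ and
\begin{gather*}
de^5=e^{13}-\sqrt3\,e^{23}+b\,e^{14},\qquad de^6=-\sqrt3\,e^{13}-e^{23}+b\,e^{24},\\
de^7=2e^{34}-e^{16}-e^{25}+\sqrt3\,(e^{15}-e^{26}).
\end{gather*}
Again $d^2=0$ and $d\phi=0$, and now
\begin{align*}
\tau&=-2\sqrt3\,(e^{37}+e^{56})+b\,(e^{25}-e^{16}),\\
d\tau&=2b^2e^{124}+12(e^{236}-e^{135})+2\sqrt3\,b\,(e^{245}-e^{146}).
\end{align*}
For $b=2\sqrt3$ we get $\frac16d\tau=8\phi-L_D\phi$ for the derivation
$$
\big(e^1,\ e^2,\ 2e^3,\ 2e^4,\ 3e^5-2e^1,\ 3e^6-2e^2,\ 4e^7\big).
$$
This algebra is $4$-step nilpotent and is not $\frn_{10}$, so it is $\frn_{11}$. For $b=0$ we recover, up to scaling and the sign of $e^7$, the structure on $\frn_{12}$ whose flow is computed in \cite[Theorem 4.10]{FFM}. It satisfies $\frac16d\tau=4\phi-L_D\phi$ with $D=\operatorname{diag}(1,1,0,2,1,1,2)$.
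\end{proof}

\section{Ricci pinching of closed $G_2$ forms}\label{sec:pinching}

In this section we show that the constant $3$ in Lemma \ref{bryant} can be lowered on every unimodular Lie algebra other than $\frg_J$.

\begin{proposition}\label{pinch-solv}
Let $\frg\not\cong\frg_J$ be a unimodular solvable Lie algebra of dimension $7$. Every closed $G_2$ form on $\frg$ satisfies $\scal^2\leq\frac{20}7|\Ric|^2$. If $\frg$ is nilpotent, then $\scal^2\leq2|\Ric|^2$.
\end{proposition}
\begin{proof}
Suppose that $D$ is a Hermitian operator on $\frg\otimes\C$ with $\tr D>0$ and $\tr(\Ric D)\geq0$. For $u\geq0$ we have $\tr(\Ric(I-uD))\leq\scal\leq0$. The Cauchy--Schwarz inequality with $u=\tr D/\tr D^2$ gives
\begin{equation}\label{cs}
\scal^2\leq\big(7-q(D)\big)|\Ric|^2,\qquad q(D)=\frac{(\tr D)^2}{\tr D^2}.
\end{equation}
So we must find such a $D$ with $q(D)\geq\frac{29}7$, and with $q(D)\geq5$ in the nilpotent case.

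Let $\frn$ be the nilradical, $m=\dim\frn$ and $r=\dim\frn/\frn^2$. Let $\lambda_1,\dots,\lambda_r$ be the complex weights of $\frg$ on $\frn/\frn^2$. Every weight on $\frn$ is a sum of some of the $\lambda_j$, possibly repeated, and $\frn$ is the set of $X$ with $\ad X$ nilpotent. Hence the $\lambda_j$ span $(\frg/\frn)^*\otimes\C$. By unimodularity they satisfy a linear relation with positive coefficients. Thus $7-m\leq r-1$. It follows that $m\geq4$, that $\frn$ is abelian if $m=4$, and that $r\geq3$ if $m=5$.

Consider a filtration $\frg=F_0\supset F_1=\frn\supset F_2\supset\cdots$ with $[F_i,F_j]\subset F_{i+j}$. Let $D$ be multiplication by $j$ on the orthogonal complement of $F_{j+1}$ in $F_j$. Take an orthonormal basis with $De_i=d_ie_i$. Since $B$ vanishes on $\frn$, formula \eqref{ricci} gives
$$
\tr(\Ric D)=\tfrac14\sum_{i,j,k}(d_k-d_i-d_j)\langle[e_i,e_j],e_k\rangle^2\geq0 .
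$$

We first take $F_j=\frn^j$. If $\frn$ is $s$-step nilpotent, each of $1,\dots,s$ occurs among the $m$ positive $d_i$. Therefore
$$
(s+1)\tr D-\tr D^2-sm=\sum_{d_i>0}(d_i-1)(s-d_i)\geq\binom s3 .
$$
The inequality of arithmetic and geometric means now yields
$$
q(D)\geq\frac{4\big(sm+\binom s3\big)}{(s+1)^2}.
$$
For $m=7$ and $s\leq6$ this is at least $5$. For $m=6$ and $s\leq5$, and for $m=5$ and $s\leq2$, it is at least $\frac{40}9>\frac{29}7$. Two cases remain.

\smallskip
\emph{The case $m=5$, $s\geq3$.} As $r\geq3$, we have $\dim\frn^2=2$, $\dim\frn^3=1$ and $\frn^4=0$. The centralizer $\frc$ of $\frn^2$ in $\frn$ is an ideal of $\frg$ which contains $\frn^2$ and has codimension one in $\frn$. By the Jacobi identity $[\frn,[\frc,\frc]]\subset[\frn^2,\frc]=0$, and so $[\frc,\frc]\subset\frn^3$. We may therefore take $F_2=\frc$, $F_3=\frn^2$, $F_4=\frn^3$ and $F_5=0$. The positive eigenvalues of $D$ are $1,2,2,3,4$, and $q(D)=\frac{72}{17}>\frac{29}7$.

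\smallskip
\emph{The case $m=4$.} Here the only linear relation among the weights is $\lambda_1+\dots+\lambda_4=0$. Suppose that they are all real, and choose $X$ such that the numbers $\lambda_j(X)$ are distinct and nonzero. Then $\ker\ad X$ is an abelian complement of $\frn$ acting diagonally on $\frn$, so $\frg\cong\frg_J$. This is excluded, and so two of the weights are complex conjugate. The real parts of the $\lambda_j$ then span a space of dimension at most $2$. Hence there is an orthonormal basis $X_1,X_2,X_3$ of $\frn^\perp$ such that every $\lambda_j(X_3)$ is purely imaginary.

Put $A_a=\ad X_a|_\frn$. By Lie's theorem there is a unitary basis $v_1,\dots,v_4$ of $\frn\otimes\C$ with $A_av_j\in\langle v_j,\dots,v_4\rangle$. Let $N$ be the strictly triangular part of $A_3$. As the diagonal of $A_3$ is imaginary, $|A_3|^2+\tr A_3^2=|N|^2$. By \eqref{ricci},
$$
\Ric(X_3,X_3)=-\tfrac12|N|^2-\tfrac12\sum_a|[X_3,X_a]|^2 .
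$$
Define $DX_1=DX_2=0$, $DX_3=X_3$ and $Dv_j=(3+j)v_j$. Using \eqref{ricci} on $\frn$, we find that $\tr(\Ric D)-\Ric(X_3,X_3)$ is equal to
$$
\tfrac12\sum_a\sum_{j<k}(k-j)|\langle A_av_j,v_k\rangle|^2+\tfrac12\sum_{a<b}\langle D[X_a,X_b],[X_a,X_b]\rangle .
$$
This is at least $\frac12|N|^2+2\sum_{a<b}|[X_a,X_b]|^2$, so $\tr(\Ric D)\geq0$. Finally, $q(D)=\frac{529}{127}>\frac{29}7$.
\end{proof}

For the non-solvable algebras we use compactness, fixing the $3$-form and varying the bracket as in \cite{L1,L2}. Let $\mathcal B(\frg)$ be the set of Lie brackets $\mu$ on $\R^7$ which are isomorphic to $\frg$ and for which $\phi$ is closed. An adapted frame identifies any closed $G_2$ form on $\frg$ with $\phi$ on some $\mu\in\mathcal B(\frg)$. The set $\mathcal B(\frg)$ is invariant under nonzero rescalings, and $\Ric_\mu$ is a homogeneous quadratic polynomial in $\mu$.

For the algebras (a) and (b) of Theorem \ref{nonsolvable}, the eigenvalues of any $\ad X$, with multiplicities, are respectively
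\begin{equation}\label{spectra}
\{0,0,2s,-2s,ua_1,ua_2,ua_3\}\quad\text{and}\quad\{0,0,2s,-2s,u+s,u-s,-2u\}.
\end{equation}
Here $s\in\R\cup i\R$, $u\in\R$, and $a_1,a_2,a_3$ are the eigenvalues of $A$. A bound on the eigenvalues bounds $s$ and $u$. So \eqref{spectra} also holds for every bracket in the closure of $\mathcal B(\frg)$. Similarly, if $\frg$ is completely solvable, then all the operators $\ad_\mu X$ with $\mu$ in this closure have real eigenvalues.

\begin{lemma}\label{bracket}
Let $\frg$ be unimodular, and either completely solvable or non-solvable. There is a constant $C$ such that $|\mu|^2\leq C|\Ric_\mu|$ for all $\mu\in\mathcal B(\frg)$.
\end{lemma}
\begin{proof}
Otherwise the closure of $\mathcal B(\frg)$ contains a Ricci flat bracket $\mu\neq0$. Its metric is flat by \cite{AK}, and $\phi$ is parallel by \eqref{torsion}. By \cite[Theorem 1.5]{M}, $\mu$ is an orthogonal sum of an abelian subalgebra $\mathfrak b$ and an abelian ideal, with $\ad_\mu X$ skew-symmetric for $X\in\mathfrak b$. Choose $X\in\mathfrak b$ with $\ad_\mu X\neq0$. The Koszul formula gives $\nabla_X=\ad_\mu X$, so this operator belongs to the Lie algebra of $G_2$. Its eigenvalues are therefore $0,\pm ia,\pm ib,\pm i(a+b)$, with $a,b$ real and not both zero.

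This is impossible if $\frg$ is completely solvable. In the non-solvable case it forces $u=0$ in \eqref{spectra}, so that $0$ is at least a triple eigenvalue. Then one of $a$, $b$, $a+b$ vanishes, and the nonzero eigenvalues are double. But in \eqref{spectra} with $u=0$ the nonzero eigenvalues are simple.
\end{proof}

\begin{proposition}\label{pinch}
For every unimodular Lie algebra $\frg\not\cong\frg_J$ of dimension $7$ there is $\kappa\in(0,3)$ such that all closed $G_2$ forms on $\frg$ satisfy $\scal^2\leq\kappa|\Ric|^2$.
\end{proposition}
\begin{proof}
By Proposition \ref{pinch-solv} we may assume that $\frg$ is not solvable. If the statement fails, there are $\mu_k\in\mathcal B(\frg)$ with $|\mu_k|=1$ and $\scal^2/|\Ric|^2\to3$. By Lemma \ref{bracket}, a subsequence converges to a unimodular bracket $\mu$ with $\scal^2=3|\Ric|^2\neq0$. By Lemma \ref{bryant} and Theorem \ref{erp}, $\mu$ is isomorphic to $\frg_J$. So some $\ad_\mu X$ has eigenvalues $\{0,0,0,1,2,4,-7\}$. This list does not contain $\{0,0,2s,-2s\}$ for any $s$, contrary to \eqref{spectra}.
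\end{proof}

\section{Laplacian flow}

For invariant forms on a homogeneous space, \eqref{flow} is an ordinary differential equation on the set of invariant closed $G_2$ forms. So each initial form has a unique maximal invariant solution. We write $f(t)=|\tau(t)|^2=-2\scal(t)$.

\begin{proposition}\label{monotone}
Along an invariant solution on a unimodular homogeneous space,
\begin{equation}\label{evolution}
f'=\tfrac13f^2-2|d\tau|^2=\tfrac13f^2-4|\Ric|^2\leq0 .
\end{equation}
If $f>0$, then $f'=0$ exactly when $\varphi(t)$ is ERP.
\end{proposition}
\begin{proof}
The variation formulas of \cite[Section 6]{Br} give $\vol'=\frac13f\vol$ and $\psi'=\frac13f\psi-*d\tau$. Differentiating $d\psi=\tau\wedge\varphi$, we obtain
$$
\tau'\wedge\varphi+\tau\wedge d\tau=\tfrac13f\,\tau\wedge\varphi-d*d\tau .
$$
We multiply by $\tau$. The invariant $6$-forms $\tau^3$ and $\tau\wedge*d\tau$ are closed, so $\tau^2\wedge d\tau=0$ and $\tau\wedge d*d\tau=-|d\tau|^2\vol$. Since $\tau^2\wedge\varphi=-f\vol$, it follows that
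$$
\tau\wedge\tau'\wedge\varphi=\big(|d\tau|^2-\tfrac13f^2\big)\vol .
$$
Differentiating $f\vol=-\tau^2\wedge\varphi$ now gives $f'+\frac13f^2=\frac23f^2-2|d\tau|^2$. The other assertions follow from Lemma \ref{bryant}.
\end{proof}

To control the full curvature tensor we need two known estimates. In what follows $C$ and $C_1$ denote universal constants, unless otherwise stated.

The first is the gap theorem of \cite{BLS}: every homogeneous Riemannian $7$-manifold satisfies $|\Rm|\leq C|\Ric|$. The second is due to Lotay and Wei \cite{LW}. Let $T=-\frac12\tau$ be the torsion tensor and $\Lambda^2=|\Rm|^2+|\nabla T|^2$. By \cite[Section 2]{LW}, $|\nabla T|\leq C|\Rm|$. The proof of their doubling-time estimate \cite[Section 4]{LW} establishes the pointwise inequality $\partial_t\Lambda^2\leq\Delta\Lambda^2+C\Lambda^3$ along the flow, where $\Delta$ is the analyst's Laplacian. For an invariant solution $\Lambda$ is constant in space. Together with Lemma \ref{bryant}, these results give
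\begin{equation}\label{lambda}
\Lambda\leq C|d\tau|,\qquad (\Lambda^2)'\leq2C_1\Lambda^3 .
\end{equation}

\begin{lemma}\label{curvature}
Consider an invariant solution on a unimodular homogeneous space, defined on $[0,t]$. If $0<L\leq t$ and $Lf(t-L)\leq1$, then $|\Rm(t)|\leq C/L$.
\end{lemma}
\begin{proof}
By \eqref{evolution} we have $f\leq1/L$ on $[t-L,t]$. Hence
$$
\int_{t-L}^t\Lambda^2\leq C\int_{t-L}^t\big(\tfrac16f^2-\tfrac12f'\big)\leq\frac CL .
$$
The second inequality in \eqref{lambda} implies $\Lambda(t-u)\geq\Lambda(t)/(1+C_1u\Lambda(t))$ for $0\leq u\leq L$. So the integral on the left is at least $L\Lambda(t)^2/(1+C_1L\Lambda(t))$. Thus $x=L\Lambda(t)$ satisfies $x^2\leq C(1+C_1x)$, and $x$ is bounded by a universal constant.
\end{proof}

\begin{theorem}\label{immortal}
The Laplacian flow of any invariant closed $G_2$ form on a unimodular homogeneous space exists for all $t\geq0$. Its scalar curvature is nondecreasing, and
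$$
|\Rm(t)|\leq C\big(|\tau(0)|^2+1/t\big).
$$
\end{theorem}
\begin{proof}
Suppose that the maximal time $t_{max}$ is finite. By \eqref{evolution}, $0\leq f\leq f(0)$ and
$$
\int_0^{t_{max}}|d\tau|^2\,dt\leq\tfrac12f(0)+\tfrac16f(0)^2\,t_{max}<\infty .
$$
So $|\varphi'|=|d\tau|$ is integrable on $[0,t_{max})$. The metric is a smooth $GL(7,\R)$-equivariant function of the $3$-form, and hence $|g'|_{g}\leq C|\varphi'|_{g}$. It follows that, at the base point, the metrics $g(t)$ stay in a compact set of inner products. The $G_2$ forms inducing an inner product in such a set form a compact subset of the open set of $G_2$ forms. Thus the solution extends beyond $t_{max}$, a contradiction.

The curvature bound is Lemma \ref{curvature} with $L=\min\{t,1/f(0)\}$.
\end{proof}

By the uniqueness theorem of Bryant and Xu \cite{BX}, the same conclusions hold for the Laplacian flow of the induced forms on compact quotients $\Gamma\backslash G/K$, and in particular on nilmanifolds.

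\begin{theorem}\label{decay}
Let $G$ be a connected unimodular Lie group with Lie algebra $\frg\not\cong\frg_J$. There is a constant $C_\frg$ such that the Laplacian flow of every left invariant closed $G_2$ form on $G$ satisfies
$$
|\Rm(t)|\leq C_\frg/t\qquad\text{for all }t>0 .
$$
If $G$ is solvable, then $C_\frg$ can be taken universal and $|\scal(t)|\leq30/t$. If $G$ is nilpotent, then $|\scal(t)|\leq3/t$.

If $G$ is simply connected and completely solvable, there are diffeomorphisms $h_t\colon\R^7\to G$ such that $h_t^*\varphi(t)\to\phi$ smoothly on compact sets as $t\to\infty$. In particular $h_t^*g(t)$ converges to the Euclidean metric.
\end{theorem}
\begin{proof}
Let $\kappa$ be as in Proposition \ref{pinch}, and put $\epsilon=\frac1\kappa-\frac13>0$. By \eqref{evolution}, $f'\leq-\epsilon f^2$. Hence
$$
f(t)\leq\frac{f(0)}{1+\epsilon f(0)t}\leq\frac1{\epsilon t}.
$$
By Proposition \ref{pinch-solv} we can take $\epsilon=\frac1{60}$ if $G$ is solvable, and $\epsilon=\frac16$ if $G$ is nilpotent. For $L=\epsilon t/(1+\epsilon)$ we have $Lf(t-L)\leq1$, and Lemma \ref{curvature} gives $|\Rm(t)|\leq C(1+1/\epsilon)/t$.

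Now let $G$ be simply connected and completely solvable. Choose a frame $u_t\colon\R^7\to\frg$ adapted to $\varphi(t)$, and let $\mu(t)\in\mathcal B(\frg)$ be the corresponding bracket. By Lemma \ref{bracket}, $|\mu(t)|^2=O(1/t)$. The map $h_t=\exp\circ\,u_t$ is a diffeomorphism, and at $x\in\R^7$ we have
$$
h_t^*\varphi(t)=E_t(x)^*\phi,\qquad E_t(x)=\sum_{k\geq0}\frac{(-\ad_{\mu(t)}x)^k}{(k+1)!}.
$$
Since $\mu(t)\to0$, the functions $E_t$ converge to the identity matrix smoothly on compact sets.
\end{proof}

It remains to study $\frg_J=\fra\ltimes\frn$, where $\frn=\R^4$. We denote by $\lambda_1,\dots,\lambda_4$ the weights of $\fra$ on $\frn$. The next lemma is a special case of the results of \cite{FMR}; we include a short direct proof.

\begin{lemma}\label{exact}
No $G_2$ form on $\frg_J$ is exact.
\end{lemma}
\begin{proof}
The closed $2$-forms include $\Lambda^2\fra^*\oplus d\frn^*$, which has dimension $7$. If a $G_2$ form $\varphi$ is exact, the space $\{\beta\in\Lambda^2\frg_J^*: d\beta\in\R\varphi\}$ thus has dimension at least $8$. So it contains some $\beta\neq0$ in $\Lambda^2_{14}$. The $7$-form $\beta^2\wedge\varphi$ is exact: this is clear if $d\beta=0$, and otherwise it is a multiple of $d(\beta^3)$. Therefore it vanishes, contradicting $\beta^2\wedge\varphi=-|\beta|^2\vol$.
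\end{proof}

\begin{theorem}\label{exception}
Let $\varphi(t)$ be the Laplacian flow of any closed $G_2$ form on $\frg_J$. There are automorphisms $h_t$ of $\frg_J$ such that $h_t^*\varphi(t)$ converges to an ERP form as $t\to\infty$. In particular $\lim_{t\to\infty}\scal(t)<0$.
\end{theorem}
\begin{proof}
We first bound $f$ from below. The Killing form $B=\sum\lambda_j^2$ is an inner product on $\frg_J/\frn$. Let $\nu\in\Lambda^3\fra^*$ be one of its two volume forms. The algebra $\fra$ acts diagonally on forms and trivially on cohomology, and the $\fra$-invariant $3$-forms are the multiples of $\nu$. Hence
$$
\varphi(t)=c\,\nu+d\alpha(t),
$$
where $c$ is independent of $t$ because the flow preserves the cohomology class.

Since $\frn$ is abelian, $\varphi(t)$ vanishes on $\frn$. Thus $\frn$ is coassociative, and we can write
$$
\varphi(t)=x^{123}+\sum_{i=1}^3x^i\wedge\omega_i .
$$
Here $x^1,x^2,x^3$ is an orthonormal basis of the annihilator of $\frn$, and the $2$-forms $\omega_i$ vanish when contracted with $\frn^\perp$. We have $x^{123}=m(t)\nu$ for a continuous nonvanishing function $m$, and we choose the sign of $\nu$ so that $m>0$. For $\theta>0$ the form $\theta x^{123}+\sum x^i\wedge\omega_i$ is again a $G_2$ form, as one sees by rescaling $\frn^\perp$ and $\frn$. If $c<m(t)$, the choice $\theta=1-c/m(t)$ would show that $d\alpha(t)$ is a $G_2$ form, contrary to Lemma \ref{exact}. So $0<m(t)\leq c$.

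The determinant of $B$ with respect to $g(t)$ on $\frn^\perp$ is $m(t)^{-2}$. By \eqref{scal} and the inequality of arithmetic and geometric means,
$$
f(t)\geq\tr_{g(t)}B\geq3m(t)^{-2/3}\geq3c^{-2/3}.
$$
Therefore $f$ decreases to a limit $f_\infty>0$.

Let $\mu(t)\in\mathcal B(\frg_J)$ be the bracket in an adapted frame depending continuously on $t$. It is bounded, by Theorem \ref{immortal} and Lemma \ref{bracket}. Let $\mu_\infty=\lim\mu(t_k)$, with $t_k\to\infty$, be a limit point. It is a unimodular bracket for which $\phi$ is closed. The flow of $\phi$ for the bracket $\mu(t_k)$ is isomorphic to $\varphi(t_k+\cdot)$. By continuous dependence on parameters, the flow of $\phi$ for $\mu_\infty$ has $f\equiv f_\infty$. Proposition \ref{monotone} shows that $\phi$ is ERP for $\mu_\infty$.

By Theorem \ref{erp}, all limit points are isomorphic to $\frg_J$ and lie in $G_2\cdot\mu_\infty\cup G_2\cdot(-\mu_\infty)$. The set of limit points is connected, so it lies in the compact orbit $G_2\cdot\mu_\infty$. After changing the adapted frames we may assume that $\mu(t)\to\mu_\infty$. The orbit $GL(7,\R)\cdot\mu_\infty$ is an embedded submanifold, because the action is algebraic. Hence $\mu(t)=a_t\cdot\mu_\infty$ with $a_t\to I$. Identifying $\frg_J$ with $(\R^7,\mu_\infty)$, this says that $\varphi(t)$ is equal, up to an automorphism, to $a_t^*\phi$, which converges to $\phi$.
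\end{proof}

\begin{remark}
The rate in Theorem \ref{decay} is attained by every solution on a nonabelian nilpotent Lie group. Indeed, there $|\Ric|\leq C|\mu|^2=2Cf$ by \eqref{ricci} and \eqref{scal}, so \eqref{evolution} gives $f(t)\geq f(0)/(1+C'f(0)t)$ with $C'$ universal. Unimodularity cannot be dropped from Theorem \ref{immortal}, in view of the shrinking solitons of \cite{L3}.
\end{remark}

\begin{remark}
We have not determined the limits of the rescaled metrics $g(t)/t$ in Theorem \ref{decay}. By Theorem \ref{lapsoliton}, on $\frn_9$ and $\frn_{10}$ they cannot come from semi-algebraic solitons on the same Lie algebra.
\end{remark}

\end{document}
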